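# The Risk of Training a Denoiser by SURE on a Single Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian denoising when the denoiser has many parameters, all fitted to the noisy vector itself by minimizing Stein's unbiased risk estimator (SURE). For ReLU networks, the divergence in SURE jumps with the parameters and is not a sum of independent terms, so the usual arguments for consistency do not apply. We show that, in a Lipschitz family described by polynomial equations, two denoisers with nearly equal outputs have nearly equal Jacobians, up to a perturbation of controlled rank and outside a set of small Gaussian measure. It follows that SURE is accurate uniformly over the family. For Lipschitz ReLU networks of any feedforward architecture, with depth $H$ and $q$ trainable parameters, the regret in dimension $n$ is $\sqrt{nqH}$ up to logarithmic factors. No selection rule does better in the worst case. The result also covers learning the design of a group Lasso. It fails for general smooth families, even with one parameter.

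**Keywords:** SURE · Degrees of freedom · ReLU networks · Semialgebraic geometry · Oracle inequality

## 1 Introduction

### 1.1 Trainable denoisers

We observe
$$y=\mu+z,\qquad z\sim\mathcal N(0,\mathrm{Id}_n),\quad n\ge2,$$
where $\mu$ is an unknown deterministic vector and the known noise level has been scaled to one. If $y$ collects several images, $n$ is the total number of pixels.

A trainable denoiser is a family of maps $f_\theta:\mathbb R^n\to\mathbb R^n$, indexed by $\theta\in\Theta\subset[-1,1]^q$ with $1\le q\le n$. The parameter may hold the weights of a network, or the dictionary of a sparse regression. The loss and its two benchmarks are
$$\mathrm{SE}(\theta)=\|f_\theta(y)-\mu\|^2,\qquad \mathrm{SE}^*=\inf_{\Theta}\mathrm{SE}(\theta),\qquad \mathcal R^*=\inf_\Theta\mathbb E\,\mathrm{SE}(\theta).$$

### 1.2 Degrees of Freedom

Let $J_\theta(y)$ be the Jacobian of $f_\theta$. For a Lipschitz denoiser and a fixed $\theta$, its trace is unbiased for the degrees of freedom, and
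$$\mathrm{SURE}(\theta)=\|y-f_\theta(y)\|^2-n+2\operatorname{tr}J_\theta(y)$$
is unbiased for the risk (Stein 1981; Efron 1986). Expanding the square gives
$$\mathrm{SURE}(\theta)-\mathrm{SE}(\theta)=\|z\|^2-n+2Z(\theta),\qquad Z(\theta)=\operatorname{tr}J_\theta(y)-\langle z,f_\theta(y)-\mu\rangle.\tag{1}$$

Soltanayev and Chun (2018) and Metzler et al. (2018) proposed to train networks without clean data by minimizing SURE. We write $\hat\theta$ for any choice such that
$$\mathrm{SURE}(\hat\theta)\le\inf_\Theta\mathrm{SURE}+1,$$
with $\hat\theta$ and $\mathrm{SURE}(\hat\theta)$ measurable. The question is whether $\mathrm{SE}(\hat\theta)$ is close to $\mathrm{SE}^*$.

Unbiasedness does not answer it, since the optimizer may exploit an accidental dip of $\operatorname{tr}J_\theta(y)$. Discretizing $\Theta$ is not enough, because this trace is discontinuous in $\theta$. Vapnik–Chervonenkis theory does not apply either, because there is one observation and every output may depend on all its coordinates.

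### 1.3 Contributions

We prove a stability result for Jacobians that holds simultaneously for all parameters (Theorem 1). From it we obtain a uniform bound on $Z$ (Theorem 2) and an oracle inequality with leading constant one (Theorem 3).

For ReLU networks the regret is $\sqrt{nqH}$ up to logarithms (Corollary 1), and this order is optimal (Proposition 1). Thus one noisy image suffices once its number of pixels dominates $qH$ up to logarithms. Corollary 2 treats the group Lasso with a learned design. Proposition 2 shows that the algebraic assumption cannot be dropped.

### 1.4 Relation to prior works

Oracle inequalities for SURE are classical for linear smoothers (Li 1987; Kneip 1994; see also Cauchois et al. 2021) and for coordinatewise rules (Donoho and Johnstone 1995; Xie et al. 2012). Ghosh et al. (2025) analyze SURE training of coordinatewise empirical Bayes rules. Miolane and Montanari (2021) control SURE uniformly in the penalty level for the Lasso with a Gaussian design. Tibshirani and Rosset (2019) ask how optimistic the minimized criterion is, and answer for particular families.

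Two works treat general nonlinear denoisers. Bellec and Zhang (2021) select among finitely many Lipschitz maps. Their bounds rest on a variance identity and grow polynomially with the number of candidates, which is exponential in $q$ for a grid of networks. Barnhard (2026) treats a compact continuum under a polynomial-envelope regularity condition. The condition we use is algebraic, and it allows the Jacobian to jump. To our knowledge, no earlier guarantee covers nonseparable ReLU networks.

If the divergence is replaced by a finite difference with a fixed step (Ramani et al. 2008; Deledalle et al. 2014), the criterion becomes continuous in $\theta$. Our results concern the exact Jacobian, including its use with one random probe.

Our method starts from Vaiter et al. (2012). They parameterize the group Lasso on each support by the implicit function theorem. They then use projections of semialgebraic sets to show that the data at which this description is unstable form a null set. We bound the measure of an analogous transition space, in which $\theta$ is also projected out.

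Several other tools are borrowed. Combining degree bounds with volume estimates is a basic principle of quantitative tame geometry (Yomdin and Comte 2004). We also use Gaussian changes of variables (Ramer 1974), chaining (Dudley 1967), and the pattern counting and bit extraction of Bartlett et al. (1998, 2019). The statistical part of Proposition 1 is the usual lower bound for selectors (see Rigollet and Tsybakov 2012).

### 1.5 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$, $\|\cdot\|_*$ for the Frobenius and nuclear norms. The singular values of a matrix $D$ are $s_1(D)\ge s_2(D)\ge\cdots$. The submatrix with rows $T$ and columns $S$ is $D_{T,S}$. By the Cauchy–Binet formula,
$$e_k(D):=\sum_{|S|=|T|=k}(\det D_{T,S})^2=\sum_{i_1<\dots<i_k}s_{i_1}^2\cdots s_{i_k}^2 .$$
The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le Cb$. A statement holds with a given probability if it holds on a measurable event of at least that probability.

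### 1.6 Paper organization

Section 2 gives the assumptions and the stability result. Section 3 contains the statistical consequences and the lower bounds. All proofs are in Section 4.

## 2 Local Behavior of the Jacobian

Training may end at a kink of the denoiser. We therefore let $J_\theta(y)$ be a formula defined at every point, such as the output of backpropagation.

**Assumption (A1).** There is $L\ge1$ such that, for each $\theta\in\Theta$, the map $f_\theta$ is $L$-Lipschitz, $\|J_\theta(y)\|\le L$ for all $y$, and $J_\theta(y)$ is the derivative of $f_\theta$ for almost every $y$.

**Assumption (A2).** There is $K\ge1$ such that, for all $y$ and all $\theta,\theta'\in\Theta$,
$$\|f_\theta(y)-f_{\theta'}(y)\|^2\le K(1+\|y-\mu\|)^3\|\theta-\theta'\|_\infty .$$

Only $\log K$ will enter the bounds. The last assumption says that the denoiser is computed by one of finitely many polynomial systems.

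**Definition 1.** A *chart* of format $(N,d)$ is a pair of polynomial maps $P(y,\theta,\tau)\in\mathbb R^{N'}$ and $\varphi(y,\theta,\tau)\in\mathbb R^n$ of degree at most $d\ge1$, where $\tau\in\mathbb R^{N'}$ and $0\le N'\le N$. A point is *regular* if $P=0$ and $\det\partial_\tau P\ne0$ there. The *output* of the chart at a regular point is $\varphi$, and its *Jacobian* is
$$\partial_y\varphi-\partial_\tau\varphi\,(\partial_\tau P)^{-1}\partial_yP .$$
If $N'=0$, every point is regular and the Jacobian is $\partial_y\varphi$.

**Assumption (A3).** There are $M$ charts of format $(N,d)$ with the following property. For each $(y,\theta)\in\mathbb R^n\times\Theta$, one of them has a regular point $(y,\theta,\tau)$ with output $f_\theta(y)$ and Jacobian $J_\theta(y)$.

We measure algebraic complexity by
$$\Delta=(2n+9)(2N+1)d,\qquad \Gamma=\log M+(N+q)\log\Delta .$$

**Definition 2.** Let $\theta_0\in\Theta$, $\delta>0$, and let $m\ge1$ be an integer. The *transition space* $\mathcal H(\theta_0,\delta,m)$ is the set of $y$ for which some $\theta\in\Theta$ satisfies
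$$\|f_\theta(y)-f_{\theta_0}(y)\|<L\delta\qquad\text{and}\qquad\|J_\theta(y)-J_{\theta_0}(y)\|_*>2L(m+q).$$

**Theorem 1.** *Assume (A1) and (A3), and let $\delta\le\Delta^{-10}$. Then $\mathcal H(\theta_0,\delta,m)$ is contained in an open set $\mathcal O$ with*
$$\mathbb P(y\in\mathcal O)\le e^{4\Gamma}\delta^{m/2}.$$

So if two outputs agree to precision $\delta$, the Jacobians differ substantially in only about $q+\Gamma/\log(1/\delta)$ directions, however $\theta$ was chosen from the data.

## 3 Degrees of Freedom and Risk Estimation

For $x\ge1$, set
$$U_x=q\log(K\Delta)+x,\qquad \rho_x=\sqrt{nU_x}+U_x+\sqrt{q\Gamma}\,\log\Big(2+\frac{q\Gamma}{U_x^2}\Big).$$

**Theorem 2.** *Assume (A1)–(A3). With probability at least $1-e^{-x}$,*
$$|Z(\theta)|\le C\Big(\sqrt{U_x\,\mathrm{SE}(\theta)}+L\rho_x\Big)\qquad\text{for all }\theta\in\Theta.\tag{2}$$

**Theorem 3.** *Assume (A1)–(A3). With probability at least $1-e^{-x}$,*
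$$\mathrm{SE}(\hat\theta)\le\mathrm{SE}^*+C\big(\sqrt{U_x\mathrm{SE}^*}+L\rho_x\big).$$
*Moreover, the regret $\mathbb E\,\mathrm{SE}(\hat\theta)-\mathcal R^*$ and the absolute excess optimism $|\mathbb E[\mathrm{SE}(\hat\theta)-\mathrm{SURE}(\hat\theta)]|$ are both at most $C(\sqrt{U_1\mathcal R^*}+L\rho_1)$.*

Our main application is to networks with $H\ge1$ nonempty hidden layers. Each hidden unit is the positive part of an affine function of the inputs and of the units in earlier layers. Each output is an affine function of the inputs and of the hidden units. Every weight and bias is an affine function of $\theta$, bounded in absolute value by $B\ge2$ on $[-1,1]^q$. This allows convolutions, skip connections and frozen weights.

Let $W$ be the number of inputs and hidden units. Let $J_\theta(y)$ be the Jacobian given by backpropagation, with slope zero at a kink, and put
$$L(\theta)=\max\{1,\sup_y\|J_\theta(y)\|\}.$$

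**Corollary 1.** *Suppose that $\|\mu\|_\infty\le B$ and $V:=qH\log(BW)\le n$.*

1. *For $x\ge1$, with probability at least $1-e^{-x}$, every $\theta\in[-1,1]^q$ satisfies*
$$|Z(\theta)|\lesssim\sqrt{(V+x)\mathrm{SE}(\theta)}+L(\theta)\Big(\sqrt{nV}\log\big(2+\tfrac nV\big)+\sqrt{nx}+x\Big).$$
2. *If $L(\theta)\le L$ on $\Theta$, then*
$$\mathbb E\,\mathrm{SE}(\hat\theta)\le\mathcal R^*+C\Big(\sqrt{V\mathcal R^*}+L\sqrt{nV}\log\big(2+\tfrac nV\big)\Big).\tag{3}$$
3. *Both statements remain true if $\operatorname{tr}J_\theta(y)$ is replaced throughout by $\xi^TJ_\theta(y)\xi$, for one probe $\xi\sim\mathcal N(0,\mathrm{Id}_n)$ independent of $y$.*

If $L$ is bounded, $\mathcal R^*=O(n)$ and $V=o(n)$, the regret per pixel tends to zero. The number of hidden units enters only through its logarithm.

Charts with $N>0$ cover denoisers defined by optimization. Partition $\{1,\dots,p\}$ into blocks $b$. Let $X(\theta)\in\mathbb R^{n\times p}$ be affine in $\theta$, with $\|X(\theta)\|\le B$ on the cube and $B\ge2$. Define
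$$f_\theta(y)=X(\theta)\hat\beta,\qquad\hat\beta\in\operatorname*{argmin}_\beta\ \tfrac12\|y-X(\theta)\beta\|^2+\sum_b\|\beta_b\| .$$
Choose a solution, with active blocks $I$, such that the vectors $X_b\hat\beta_b$, $b\in I$, are linearly independent. Vaiter et al. (2012, Lemma 4 and Theorems 1–3) show that one exists and that, for fixed $\theta$ and almost every $y$, the derivative of $f_\theta$ is
$$J_\theta(y)=X_I(X_I^TX_I+\Lambda)^{-1}X_I^T,\qquad\Lambda=\operatorname{diag}\Big(\frac{\mathrm{Id}}{\|\hat\beta_b\|}-\frac{\hat\beta_b\hat\beta_b^T}{\|\hat\beta_b\|^3}\Big)_{b\in I}.\tag{4}$$
We use (4) at every point, with $J_\theta(y)=0$ when $I$ is empty.

**Corollary 2.** *If $\|\mu\|_\infty\le B$ and $V:=q\log(Bnp)\le n$, then (3) holds for this family with $L=1$.*

We end with two lower bounds. The first shows that (3) is optimal in $n$, $q$ and $H$ up to logarithms, among all ways of choosing a member of the family. We do not determine the exact logarithmic factor.

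**Proposition 1.** *Let $qH\le n$. There are a network with $B=12$ and $W\le4n$, and a set $\Theta$ on which $L(\theta)=1$, with the following property. For every rule $\tilde\theta(y)\in\Theta$, some $\mu$ with $\|\mu\|_\infty\le1$ and $\mathcal R^*\le n$ satisfies*
$$\mathbb E\,\mathrm{SE}(\tilde\theta)\ge\mathcal R^*+0.4\sqrt{nqH}.$$

The second shows that smoothness cannot replace (A3).

**Proposition 2.** *Let $\mu=0$. For each $n$ there is a real analytic family with $q=1$, satisfying (A1) and (A2) with $L=1$ and $K=9n$, such that $\mathrm{SE}^*=0$ and $\mathbb P(\mathrm{SE}(\hat\theta)\ge n/5)\to1$ as $n\to\infty$.*

## 4 Proofs

### 4.1 Preparatory lemmata

We use the Gaussian bound $\mathbb P(\|z\|>\sqrt n+\sqrt{2u})\le e^{-u}$ and three standard facts.

- **Bézout's bound** (Bochnak et al. 1998). A system of $k$ polynomial equations of degree at most $\Delta$ in $k$ unknowns has at most $\Delta^k$ solutions at which its Jacobian is invertible.
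- **The area formula** (Evans and Gariepy 1992). Let $\Psi$ be a locally Lipschitz map from an open subset of $\mathbb R^k$ to $\mathbb R^k$, and let $u\ge0$ be measurable. Then $\int u(\Psi)|\det\partial\Psi|=\int u(v)\nu(v)\,dv$, where $\nu(v)$ counts the preimages of $v$. One may count only the preimages at which $\partial\Psi$ is invertible. The formula extends to manifolds by summing over coordinate patches.
- **Sign patterns** (Warren 1968; Goldberg and Jerrum 1995). A list of $s$ polynomials of degree at most $d$ in $k$ variables realizes at most $(8eds)^k$ sign vectors.

**Lemma 1.** *Let $h:\mathbb R^n\to\mathbb R^n$ be $2$-Lipschitz, and put $Z[h]=\operatorname{div}h(y)-\langle z,h(y)\rangle$. For all $u,v>0$,*
$$\mathbb P\Big(|Z[h]|>2\sqrt{uv}+4u\ \text{ and }\ \|\partial h(y)\|_F^2+\|h(y)\|^2\le v\Big)\le2e^{-u}.$$

*Proof.* For $|t|\le1/4$, the map $z\mapsto z+th(\mu+z)$ is a bi-Lipschitz bijection, by the contraction principle. Changing variables in the Gaussian density gives
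$$\mathbb E\Big[\det(\mathrm{Id}+t\,\partial h)\,e^{-t\langle z,h\rangle-t^2\|h\|^2/2}\Big]=1 .$$
If $\|A\|\le1/2$, then $|\operatorname{tr}A^k|\le2^{2-k}\|A\|_F^2$ for $k\ge2$. The power series of the logarithm then yields $\log\det(\mathrm{Id}+A)\ge\operatorname{tr}A-\|A\|_F^2$. Hence
$$\mathbb E\exp\big(tZ[h]-t^2(\|\partial h\|_F^2+\|h\|^2)\big)\le1 .$$
Apply Markov's inequality with $t=\pm\min\{1/4,\sqrt{u/v}\}$, and note that $|t|v+u/|t|\le2\sqrt{uv}+4u$. ∎

### 4.2 Proof of Theorem 1

Dividing all outputs by $L$, we may take $L=1$. Put $r=m+q$. If $r\ge n$, the transition space is empty, so assume $r<n$.

The proof has three steps. We describe the transition space by polynomial inequalities, remove the freedom in $\theta$ with $q$ further equations, and count solutions.

**1. Polynomial description.** Fix two charts $(P,\varphi)$ and $(P_0,\varphi_0)$, the second evaluated at $\theta_0$. Put $\omega=\det\partial_\tau P$ and $\omega_0=\det\partial_{\tau_0}P_0$, with empty determinants equal to one. Let
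$$\mathcal M=\{(y,\theta,\tau,\tau_0):P(y,\theta,\tau)=0,\ P_0(y,\theta_0,\tau_0)=0,\ \omega\omega_0\ne0\},$$
where $\theta$ ranges over $\mathbb R^q$. By the implicit function theorem, $\mathcal M$ is a manifold with local coordinates $(y,\theta)$. Derivatives and integrals on $\mathcal M$ are taken in these coordinates.

Set $h=\varphi-\varphi_0$ and $D=\partial_yh$. Then $D$ is the difference of the two chart Jacobians. By Cramer's rule, the entries of $\omega\omega_0D$ are polynomials of degree at most $a=(2N+1)d$.

For $R>0$, consider the five polynomials
$$(\omega\omega_0)^2,\qquad R^2-\|(\theta,\tau,\tau_0)\|^2,\qquad\delta^2-\|h\|^2,$$
$$(\omega\omega_0)^2\big(5n-\|D\|_F^2\big),\qquad(\omega\omega_0)^{2r}\big(e_r(D)-n^{-2r}\big).$$
Let $g$ be their product, which has degree at most $(2r+8)a$. Let $\mathcal A\subset\mathcal M$ be the set where all five are positive. Its projection $\pi(\mathcal A)$ on the variable $y$ is open and increases with $R$.

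Suppose that $y$ lies in the transition space, with witness $\theta$, and put $D=J_\theta(y)-J_{\theta_0}(y)$. Then $\|D\|\le2$ and $\|D\|_*>2r$. This forces $s_r(D)>1/n$, so $e_r(D)>n^{-2r}$. Also $\|D\|_F^2\le4n$. By (A3), $y\in\pi(\mathcal A)$ for some pair of charts and all large $R$. It therefore suffices to prove, for each pair and each $R$, that
$$\mathbb P(y\in\pi(\mathcal A))\le\Delta^{5m+4q+2N}\delta^m.\tag{5}$$
Indeed, there are $M^2$ pairs, and $M^2\Delta^{4q+2N}\le e^{4\Gamma}$ and $\Delta^5\delta\le\delta^{1/2}$.

**2. Equations for $\theta$.** Let $G=\partial_\theta g$, a map from $\mathcal M$ to $\mathbb R^q$. By Cramer's rule, $\omega G$ is polynomial of degree at most $(2r+9)a\le\Delta$.

Fix $y$ with a nonempty fiber $\mathcal A_y$. The closure of this fiber is compact. The function $g$ is positive on the fiber and zero on the rest of the closure. For all small $w\in\mathbb R^q$, the maximum of $g-\langle w,\theta\rangle$ over the closure is therefore attained in $\mathcal A_y$, at a point where $G=w$. So $G(\mathcal A_y)$ contains $(-\varepsilon,\varepsilon)^q$ for all small $\varepsilon$. The area formula gives
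$$\int_{\mathcal A_y}\mathbf 1\{\|G\|_\infty<\varepsilon\}\,|\det\partial_\theta G|\,d\theta\ge(2\varepsilon)^q .$$
Let $\gamma$ be the density of $y$, and let $\mathcal A^\varepsilon$ be the part of $\mathcal A$ where $\|G\|_\infty<\varepsilon$ and $\det\partial_\theta G\ne0$. By Fatou's lemma,
$$\mathbb P(y\in\pi(\mathcal A))\le\liminf_{\varepsilon\to0}\,(2\varepsilon)^{-q}\int_{\mathcal A^\varepsilon}|\det\partial_\theta G|\,\gamma(y)\,dy\,d\theta.\tag{6}$$

**3. Counting.** On $\mathcal A^\varepsilon$, define
$$Q=D-\partial_\theta h\,(\partial_\theta G)^{-1}\partial_yG .$$
Since $Q-D$ has rank at most $q$, Weyl's inequality gives $s_i(Q)\ge s_{i+q}(D)$. On $\mathcal A$ we have $s_1(D)\le\sqrt{5n}$ and
$$s_1(D)\cdots s_r(D)\ge\big(e_r(D)/n^r\big)^{1/2}\ge n^{-3r/2}.$$
Consequently,
$$\sum_{|S|=|T|=m}|\det Q_{T,S}|\ \ge\ s_1(Q)\cdots s_m(Q)\ \ge\ n^{-3r/2}(5n)^{-q/2}.\tag{7}$$

Fix $S$ and $T$ of size $m$, and consider the map $\Psi=(h_T,G,y_{S^c})$ from $\mathcal A^\varepsilon$ to $\mathbb R^{n+q}$. By the Schur complement formula,
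$$|\det\partial\Psi|=|\det\partial_\theta G|\,|\det Q_{T,S}|.$$
A preimage of $(v,w,y_{S^c})$ at which $\partial\Psi$ is invertible is a nondegenerate solution of
$$P=0,\qquad P_0=0,\qquad h_T=v,\qquad\omega G=\omega w .$$
This is a square polynomial system of degree at most $\Delta$ in the unknowns $(y_S,\theta,\tau,\tau_0)$. By Bézout's bound, there are at most $\Delta^{m+q+2N}$ such preimages.

The range of $(h_T,G)$ lies in $(-\delta,\delta)^m\times(-\varepsilon,\varepsilon)^q$. Moreover, $\gamma(y)$ is at most $(2\pi)^{-m/2}$ times the density of $y_{S^c}$. Since $2<\sqrt{2\pi}$, the area formula yields
$$\int_{\mathcal A^\varepsilon}|\det\partial_\theta G|\,|\det Q_{T,S}|\,\gamma(y)\,dy\,d\theta\le\Delta^{m+q+2N}\delta^m(2\varepsilon)^q .$$
Sum over the at most $n^{2m}$ pairs $(S,T)$, and use (6) and (7):
$$\mathbb P(y\in\pi(\mathcal A))\le n^{3r/2}(5n)^{q/2}n^{2m}\Delta^{m+q+2N}\delta^m .$$
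As $n\le\Delta$ and $5n\le\Delta^2$, this implies (5). ∎

### 4.3 Proof of Theorem 2

Write $U=U_x$ and $R=1+\sqrt n+\sqrt{2x+4}$. We work on the event $1+\|z\|\le R$, whose complement has probability at most $e^{-x-2}$.

For $j\ge0$, set $t_j=2^jC_0U/q$ and $\delta_j=e^{-t_j}$. Since $\log x\le\log q+x/q$ and $q\le\Delta$, a large enough absolute constant $C_0$ ensures that
$$\delta_0\le\Delta^{-10}\qquad\text{and}\qquad6KR^3\le e^{t_0}.$$

**1. Nets.** Partition $[-1,1]^q$ into cubes of side at most $\delta_j^2/(2KR^3)$. Choose one point of $\Theta$ in each cube that meets $\Theta$. The resulting set $\mathcal N_j$ satisfies
$$|\mathcal N_j|\le(6KR^3e^{2t_j})^q\le e^{3qt_j}.$$
For $\theta\in\Theta$, let $\theta_j\in\mathcal N_j$ be the point in its cube. By (A2), $\|f_\theta(y)-f_{\theta_j}(y)\|<\delta_j$. Almost surely, $J$ is the true derivative at all the countably many net points.

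**2. Jacobians.** Apply Theorem 1 at each point of $\mathcal N_j$, with $\delta=\delta_j$ and $m=\lceil8\Gamma/t_j\rceil+8q$. Each exceptional set has probability at most $e^{-4qt_j}$. Outside an event of probability $\sum_je^{-qt_j}$, we obtain, for all $\theta$ and $j$,
$$\|J_\theta(y)-J_{\theta_j}(y)\|_*\le Lv_j,\qquad v_j=20\big(\Gamma/t_j+q\big).\tag{8}$$

**3. The coarsest level.** For $\theta'\in\mathcal N_0$, apply Lemma 1 to $h=(f_{\theta'}-\mu)/L$, with $u=4qt_0$ and $v=n+(\|h(\mu)\|+R)^2$. Since $h$ is $1$-Lipschitz, the condition involving $v$ holds on our event. When $\theta'$ is the net point $\theta_0$ of $\theta$, we also have
$$\|h(\mu)\|\le\sqrt{\mathrm{SE}(\theta)}/L+1+R .$$
Outside an event of probability $2e^{-qt_0}$, every $\theta$ thus satisfies
$$|Z(\theta_0)|\lesssim\sqrt{U\,\mathrm{SE}(\theta)}+L\big(\sqrt{nU}+U\big).\tag{9}$$

**4. Increments.** There are at most $e^{9qt_j}$ pairs $(\theta',\theta'')\in\mathcal N_{j+1}\times\mathcal N_j$. Apply Lemma 1 to each map $h=(f_{\theta'}-f_{\theta''})/L$, with $u=10qt_j$ and $v=5v_j$.

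For a pair of the form $(\theta_{j+1},\theta_j)$, we have $\|h(y)\|\le2\delta_j\le1$. By (8),
$$\|\partial h\|_F^2\le\|\partial h\|\,\|\partial h\|_*\le2(v_j+v_{j+1})\le4v_j,$$
so the condition involving $v$ holds. Outside an event of probability $2\sum_je^{-qt_j}$, it follows that, for all $\theta$ and $j$,
$$|Z(\theta_{j+1})-Z(\theta_j)|\lesssim L\big(\sqrt{qt_jv_j}+qt_j\big)\lesssim L\big(\sqrt{q\Gamma}+qt_j\big).\tag{10}$$

**5. Summation.** Let $k\ge0$ be the first index with $qt_k\ge\sqrt{q\Gamma}$. Then $k\lesssim\log(2+q\Gamma/U^2)$, and each increment (10) with $j<k$ is at most $CL\sqrt{q\Gamma}$. The remainder is bounded directly by (8):
$$|Z(\theta)-Z(\theta_k)|\le Lv_k+R\delta_k\le20L\big(\sqrt{q\Gamma}+q\big)+1 .$$
Adding (9) and using $q\le U$ gives (2). The excluded events have total probability at most $e^{-x-2}+8e^{-C_0U}$, which is at most $e^{-x}$ for large $C_0$. ∎

### 4.4 Proof of Theorem 3

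Work on the event (2), and put $a=\sqrt{\mathrm{SE}(\hat\theta)}$ and $b=\sqrt{\mathrm{SE}^*}$. Use (1) to compare $\hat\theta$ with a sequence whose losses tend to $\mathrm{SE}^*$. This gives
$$a^2-b^2\lesssim\sqrt{U_x}\,(a+b)+L\rho_x .$$
Hence $a-b\lesssim\sqrt{U_x}+\sqrt{L\rho_x}$. Since $U_x\le\rho_x$, substituting into the last display and into (2) yields
$$\mathrm{SE}(\hat\theta)-\mathrm{SE}^*+|Z(\hat\theta)|\lesssim\sqrt{U_x\mathrm{SE}^*}+L\rho_x .\tag{11}$$
This proves the first claim.

Let $Y$ be the left side of (11) divided by $\sqrt{U_1\mathrm{SE}^*}+L\rho_1$. As $U_x\le xU_1$ and $\rho_x\le x\rho_1$, we have $\mathbb P(Y>Cx)\le e^{-x}$ for all $x\ge1$. Thus $\mathbb EY^2\le C$. The Cauchy–Schwarz inequality and $\mathbb E\,\mathrm{SE}^*\le\mathcal R^*$ bound the expectation of the left side of (11) by $C(\sqrt{U_1\mathcal R^*}+L\rho_1)$. The regret bound follows. By (1), the excess optimism equals $-2\,\mathbb EZ(\hat\theta)$, which gives the last claim. ∎

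### 4.5 Proof of Corollary 1

An activation pattern records which hidden units have positive input.

*Assumption (A1).* For fixed $\theta$, the set of $y$ with a given pattern is convex. Almost every $y$ is therefore interior to its set, and there $J_\theta(y)$ is the derivative. As $f_\theta$ is continuous and piecewise affine, it is $L(\theta)$-Lipschitz.

*Assumption (A3).* With the pattern frozen, the output is a polynomial in $(y,\theta)$ of degree at most $H+2$. Its derivative in $y$ is the backpropagated Jacobian. Each realized pattern thus gives a chart of format $(0,H+2)$.

Given the pattern of the earlier layers, the inputs of the next layer are at most $W$ polynomials of degree at most $H+1$. Applying the sign pattern bound layer by layer gives
$$M\le\big(8e(H+1)W\big)^{(n+q)H}.$$
Since $H\le W$, we get $\log\Delta\lesssim\log W$ and $q\Gamma\lesssim nV$.

*Assumption (A2).* Put $\kappa=B(W+1)$ and $a_0=\max\{1,\|y\|_\infty\}$. Between $\theta$ and $\theta'$, each weight changes by at most $B\|\theta-\theta'\|_\infty$. By induction on $l$, a unit in layer $l$ is bounded by $\kappa^la_0$ and changes by at most $l\kappa^la_0\|\theta-\theta'\|_\infty$. The outputs form layer $H+1$. So (A2) holds with $K=(BW)^{CH}$, and $V+x\le U_x\lesssim V+x$.

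The same induction applies to the Jacobian with a frozen pattern. It shows that this Jacobian has norm at most $(BW)^{CH}$ and is $(BW)^{CH}$-Lipschitz in $\theta$.

*Conclusion.* These estimates and $V\le n$ give
$$\rho_x\lesssim\sqrt{nV}\log(2+n/V)+\sqrt{nx}+x.$$
Statement 2 follows from Theorem 3. For statement 1, split the cube into the at most $CV$ nonempty classes $\{2^k\le L(\theta)<2^{k+1}\}$. Apply Theorem 2 to each class with $x+\log(CV)$ in place of $x$.

For statement 3, condition on $y$ and fix one class, with $L=2^{k+1}$. As $\theta$ varies, at most $(8e(H+1)W)^{qH}$ patterns occur. By the Lipschitz bound above, the matrices $J_\theta(y)$ of the class have a $1/n$-net in operator norm, with at most $e^{CV}$ elements, chosen among them.

For each $J$ in this net, apply Lemma 1 to the map $\xi\mapsto J\xi/L$, with $u=C(V+x)$ and $v=C(n+x)$. Passing from the net to the class costs at most $1+\|\xi\|^2/n$. With conditional probability at least $1-e^{-x}$, simultaneously over all classes,
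$$|\xi^TJ_\theta(y)\xi-\operatorname{tr}J_\theta(y)|\lesssim L(\theta)\big(\sqrt{nV}+\sqrt{nx}+x\big).$$
Replacing $x$ by $x+1$ in both events proves statement 1 for the modified criterion. The argument of Section 4.4 uses only (1) and this uniform bound, so statement 2 follows as well. ∎

### 4.6 Proof of Corollary 2

By the optimality conditions, the residual $u=y-f_\theta(y)$ is the projection of $y$ on
$$\mathcal C_\theta=\{u:\|X_b(\theta)^Tu\|\le1\text{ for all }b\}.$$
So $f_\theta$ is $1$-Lipschitz, and both $u$ and $y-u$ have norm at most $\|y\|$. Since $\Lambda\succeq0$, the matrix (4) has norm at most one. This proves (A1).

Let $u'$ be the residual for $\theta'$, and put $\varepsilon=B\|y\|\,\|\theta-\theta'\|_\infty$. Then $u'/(1+\varepsilon)\in\mathcal C_\theta$. The variational inequality for the projection gives $\langle y-u,u'-u\rangle\le\varepsilon\|y\|^2$. Adding the symmetric inequality,
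$$\|u-u'\|^2\le2B\|y\|^3\|\theta-\theta'\|_\infty .$$
Hence (A2) holds with $K=(Bnp)^C$.

For each set $I$ of at most $n$ blocks, take the chart with unknowns $(u,(\tau_b)_{b\in I})$, output $y-u$, and equations
$$u+\sum_{b\in I}\tau_bX_bX_b^Tu=y,\qquad\|X_b^Tu\|^2=1\quad(b\in I).$$
These charts have format $(2n,4)$, and there are at most $(p+1)^n$ of them. The chosen solution has at most $n$ active blocks, by linear independence. It satisfies the equations with $\tau_b=\|\hat\beta_b\|$.

At that point, the derivative of the system in the unknowns is
$$\begin{pmatrix}A&F\\2F^T&0\end{pmatrix},\qquad A=\mathrm{Id}+\sum_{b\in I}\tau_bX_bX_b^T\succ0,\qquad F=\big(X_b\hat\beta_b/\tau_b\big)_{b\in I}.$$
The columns of $F$ are independent, so the point is regular. Nearby, $\beta_b=\tau_bX_b^Tu$ solves $X_b^T(y-X_I\beta_I)=\beta_b/\|\beta_b\|$ for $b\in I$. Differentiating this identity in $y$ shows that the chart Jacobian is (4).

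Thus (A3) holds with $q\Gamma\lesssim nV$, and $V\le U_1\lesssim V$. Theorem 3 gives (3). ∎

### 4.7 Proof of Proposition 1

For signs $s_{a,j}\in\{\pm1\}$, with $a\le q$ and $j\le H$, put $\theta_a=2\sum_js_{a,j}4^{-j}$. Let $\Theta$ be the set of these vectors.

For fixed $a$, define $t_1=\theta_a$ and $t_{j+1}=4t_j-2s_{a,j}$. Then $s_{a,j}t_j\in[1/3,2/3]$, so
$$t_j=(t_j+1)_+-1,\qquad s_{a,j}=(3t_j+1)_+-(3t_j-1)_+-1 .$$
A network with three units per parameter and per layer therefore computes all the signs, with weights bounded by $12$.

Take $qH$ disjoint blocks of $k=\lfloor n/(qH)\rfloor$ coordinates, indexed by $(a,j)$. Let the output be $s_{a,j}$ on block $(a,j)$ and zero elsewhere. It does not depend on $y$, so $L(\theta)=1$.

Let $\mu$ equal $\eta_{a,j}/\sqrt k$ on block $(a,j)$ and zero elsewhere, with independent uniform signs $\eta_{a,j}$. The best parameter has $s=\eta$ and loss $qH(\sqrt k-1)^2\le n$. Each wrong sign adds $4\sqrt k$.

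The normalized sum of $y$ over a block is sufficient for its sign and has law $\mathcal N(\eta_{a,j},1)$. Any rule therefore errs on each sign with probability at least $\mathbb P(\mathcal N(0,1)>1)>0.158$. Since $k\ge n/(2qH)$, the regret averaged over $\eta$ is at least
$$0.632\,qH\sqrt k\ge0.4\sqrt{nqH}.$$
Some $\eta$ attains this bound. ∎

### 4.8 Proof of Proposition 2

Let $\Theta=[0,1]$ and $\varepsilon=100^{-n}$, and define
$$f_\theta(y)_i=\theta\big(1+\varepsilon\sin\psi_i\big),\qquad\psi_i=y_i/\varepsilon+100^i\theta .$$
The Jacobian is $\operatorname{diag}(\theta\cos\psi_i)$, and $|\partial_\theta f_\theta(y)_i|\le3$. So (A1) and (A2) hold as stated. Also $\mathrm{SE}(0)=0$. Uniformly in $\theta$,
$$\mathrm{SURE}(\theta)-\mathrm{SURE}(0)=n\theta^2+2\theta\sum_i\cos\psi_i+o_{\mathbb P}(n).$$

Every interval of length $8$ contains a closed interval of length $0.9$ on which the cosine is at most $-0.9$. Starting from $[0.9,1]$, we can thus choose nested intervals of values of $\theta$, of lengths $0.9\cdot100^{-i}$, such that $\cos\psi_i\le-0.9$ on the $i$-th one. At a point of the last interval, the main term above is at most $n(\theta^2-1.8\,\theta)\le-0.8\,n$.

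For $\theta\le1/2$, the main term is at least $n(\theta^2-2\theta)\ge-0.75\,n$. Hence $\hat\theta>1/2$ with probability tending to one. On that event,
$$\mathrm{SE}(\hat\theta)\ge n(1-\varepsilon)^2/4\ge n/5 .\qquad∎$$
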